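\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{A short proof of scattering for the radial, defocusing, cubic wave equation in a critical Besov space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{Abstract:} We give a short proof of Dodson's theorem that radial data in $B_{1,1}^{2} \times B_{1,1}^{1}$ generate global, scattering solutions of the defocusing cubic wave equation in three dimensions. The large data analysis consists of one weighted energy identity. The proof also bounds the $L_{t,x}^{4}$ norm of the solution by a constant multiple of the Besov norm of the data, which is optimal.

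\section{Introduction}
We consider real-valued solutions of
\begin{equation}\label{nlw}
u_{tt} - \Delta u = -u^{3}, \qquad u(0) = u_{0}, \qquad u_{t}(0) = u_{1}, \qquad x \in \R^{3}.
\end{equation}
The equation is invariant under $u \mapsto \lambda u(\lambda t, \lambda x)$, and so is the norm of the data in the Hilbert space $\cH = \dot{H}^{1/2} \times \dot{H}^{-1/2}$. The conserved energy lies half a derivative higher and does not control this norm. Write $\vec{u} = (u, u_{t})$, and let $S(t)$ be the free wave group, which is unitary on $\cH$.

\begin{definition}[Global well-posedness]
A solution on an interval $I \ni 0$ is a function $u \in L_{t,loc}^{4}(I; L_{x}^{4})$ with $\vec{u} \in C(I; \cH)$ and
\[
\vec{u}(t) = S(t)(u_{0}, u_{1}) - \int_{0}^{t} S(t - \tau)(0, u(\tau)^{3}) \, d\tau.
\]
The problem is globally well-posed for a class of data if each datum in the class has a unique solution on $\R$, and if on every compact interval this solution varies continuously in $L_{t,x}^{4}$ and $C_{t} \cH$ when the datum is perturbed in $\cH$.
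\end{definition}

\begin{definition}[Scattering]
A global solution scatters if there are $\Phi^{\pm} \in \cH$ with $\| \vec{u}(t) - S(t) \Phi^{\pm} \|_{\cH} \rightarrow 0$ as $t \rightarrow \pm \infty$.
\end{definition}

Local well-posedness and small data scattering in $\cH$ are due to Lindblad and Sogge \cite{LS}. Dodson and Lawrie \cite{DL} showed that a radial solution scatters if it stays bounded in $\cH$. Dodson \cite{D1} then proved global well-posedness and scattering for all radial data in the scale-invariant space $B_{1,1}^{2} \times B_{1,1}^{1} \subset \cH$, with $\| u \|_{L_{t,x}^{4}}$ bounded by some function of the Besov norms. His proof splits the solution into a free wave and a finite energy part, uses a Morawetz estimate in hyperbolic coordinates, and obtains uniformity from a profile decomposition.

Later, \cite{D2} treated all radial data in $\cH$ by a longer argument, and \cite{MYZ} treated Besov data for the conformal equation in five dimensions. In \cite{D3} the conformal energy gives a short proof with polynomial bounds in dimensions $d \geq 4$, but no improved bound for $d = 3$.

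A separate line of work uses weighted energies. Yang \cite{Y} applied the multipliers $r^{\gamma}(\partial_{t} + \partial_{r})$ of Dafermos and Rodnianski \cite{DR} to defocusing equations. For (\ref{nlw}) he obtained scattering when the energy with weight $(1 + |x|)^{\gamma}$ is finite for some $\gamma > 1$. Shen \cite{Sh1, Sh2} developed a theory of inward and outward energy, based on flux formulas and weighted Morawetz estimates. One of its consequences in \cite{Sh2}, the earlier result closest to our argument, is that data in $\cH$, radial or not, give a global scattering solution if
\begin{equation}\label{shen}
\int_{\R^{3}} |x| \left( |\nabla u_{0}|^{2} + u_{1}^{2} + u_{0}^{4} \right) dx < \infty.
\end{equation}

We prove the main theorem of \cite{D1}, with an explicit bound.

\begin{theorem}\label{main}
Equation (\ref{nlw}) is globally well-posed for radial $(u_{0}, u_{1}) \in B_{1,1}^{2}(\R^{3}) \times B_{1,1}^{1}(\R^{3})$, and the solutions scatter. There is an absolute constant $C$ such that
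\begin{equation}\label{bound}
\| u \|_{L_{t,x}^{4}(\R \times \R^{3})} \leq C \left( \| u_{0} \|_{B_{1,1}^{2}} + \| u_{1} \|_{B_{1,1}^{1}} \right).
\end{equation}
\end{theorem}

The proof rests on two facts. For radial data, the Besov norm controls the energy with weight $|x|$, by the fundamental theorem of calculus. The incoming part of this weighted energy decreases at a rate of at least $\int u^{4} dx$, up to a constant factor. Together they give a uniform $L_{t,x}^{4}$ bound for smooth solutions, and the theorem follows by density. The solution is never decomposed, and no Gronwall inequality, change of coordinates or compactness argument is needed.

\medskip
\noindent \textbf{Remark:} The identity behind the second fact is not new. It is the radial case, with $\gamma = 1$, of the Dafermos--Rodnianski identity as computed for power nonlinearities in \cite[Section 4]{Y}. The monotone quantity is Shen's inward energy with weight $|x|$, and the sufficiency of (\ref{shen}) for scattering is Shen's theorem. What we add is the link with the Besov space, which we have not found in the literature, and the sharp bound (\ref{bound}). We also bypass the flux formulas and Morawetz estimates of \cite{Sh2}, since it is enough to integrate one pointwise identity over a time slab.

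\medskip
Besides the Bernstein and Sobolev inequalities, we quote only the $L^{4}$ Strichartz estimate and J\"orgens' existence theorem for smooth data. Section two proves the first fact, and section three contains a standard perturbation lemma. Section four proves the second fact, and section five passes to the limit.

\section{Besov spaces and linear estimates}
Implicit constants are absolute. Let $P_{j}$, $j \in \mathbf{Z}$, be the Littlewood--Paley projections to $|\xi| \sim 2^{j}$, with radial symbols.

\begin{definition}[Besov spaces]
For $k = 1, 2$, the space $B_{1,1}^{k}$ is the completion of the Schwartz class in the norm $\| f \|_{B_{1,1}^{k}} = \sum_{j \in \mathbf{Z}} 2^{jk} \| P_{j} f \|_{L^{1}}$. For pairs we write
\[
\| (f, g) \|_{B} = \| f \|_{B_{1,1}^{2}} + \| g \|_{B_{1,1}^{1}}, \qquad \| (f, g) \|_{W} = \| \nabla^{2} f \|_{L^{1}} + \| \nabla g \|_{L^{1}}.
\]
\end{definition}
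We have
\begin{equation}\label{embed}
\| (f, g) \|_{\cH} \lesssim \| (f, g) \|_{W} \lesssim \| (f, g) \|_{B}.
\end{equation}
The first inequality is the Sobolev estimate $\| h \|_{\dot{H}^{-1/2}} \lesssim \| h \|_{L^{3/2}} \lesssim \| \nabla h \|_{L^{1}}$ for $h = \partial_{i} f$ and $h = g$. The second is Bernstein's inequality, summed over $j$.

Every radial pair in $B_{1,1}^{2} \times B_{1,1}^{1}$ is a limit of radial $C_{0}^{\infty}$ pairs. Indeed, approximate it by Schwartz pairs and average these over rotations, which does not increase the error. Then apply a wide radial cutoff. This changes a Schwartz function arbitrarily little in the Schwartz topology, and hence in $B_{1,1}^{k}$.

From now on radial functions are written as functions of $r = |x|$.

\begin{lemma}\label{radial}
Let $f, g \in C_{0}^{\infty}(\R^{3})$ be radial. Put $A = \| (f, g) \|_{W}$ and $z = f + r(f' + g)$. Then
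\[
\int_{0}^{\infty} \left( 2 r z^{2} + r^{3} f^{4} \right) dr \leq 3 A^{2} + A^{4}.
\]
\end{lemma}
\emph{Proof:} If $h \in C^{1}([0, \infty))$ has bounded support, then $|h(r)| \leq \int_{r}^{\infty} |h'(s)| \, ds$. Hence for $k = 1, 2$,
\begin{equation}\label{ftc}
\sup_{r > 0} r^{k} |h| \leq \int_{0}^{\infty} s^{k} |h'| \, ds, \qquad \int_{0}^{\infty} r^{k - 1} |h| \, dr \leq \frac{1}{k} \int_{0}^{\infty} s^{k} |h'| \, ds.
\end{equation}
Since $|f''| \leq |\nabla^{2} f|$ and $|g'| = |\nabla g|$, we have $\int_{0}^{\infty} s^{2} (|f''| + |g'|) \, ds \leq A$. Taking $k = 2$ and $h = f', g$ in (\ref{ftc}) gives
\begin{equation}\label{first}
r^{2} (|f'| + |g|) \leq A, \qquad \int_{0}^{\infty} r (|f'| + |g|) \, dr \leq \frac{A}{2}.
\end{equation}
Taking $k = 1$ and $h = f$ then gives $r |f| \leq A/2$ and $\int_{0}^{\infty} |f| \, dr \leq A/2$. Therefore $r |z| \leq 3A/2$ and $\int_{0}^{\infty} |z| \, dr \leq A$. It follows that $\int_{0}^{\infty} 2 r z^{2} dr \leq 3 A^{2}$ and $\int_{0}^{\infty} r^{3} f^{4} dr \leq (A/2)^{4}$. $\Box$

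\medskip
For a time interval $I$, abbreviate $L^{p}(I) = L_{t,x}^{p}(I \times \R^{3})$, and set
\[
\| w \|_{X(I)} = \| w \|_{L^{4}(I)} + \sup_{t \in I} \| \vec{w}(t) \|_{\cH}.
\]

\begin{theorem}[Strichartz estimate]
There is a constant $C_{0} \geq 1$ with the following property. For any interval $I$, $t_{0} \in I$, $\Phi \in \cH$ and $F \in L^{4/3}(I)$, the solution of $w_{tt} - \Delta w = F$, $\vec{w}(t_{0}) = \Phi$, satisfies $\vec{w} \in C(I; \cH)$ and
\begin{equation}\label{str}
\| w \|_{X(I)} \leq C_{0} \left( \| \Phi \|_{\cH} + \| F \|_{L^{4/3}(I)} \right).
\end{equation}
\end{theorem}
\emph{Proof:} See \cite{Stri} and \cite{GV}. $\Box$

\section{Local theory}
The argument in this section is the usual one (compare \cite{LS} and \cite{DL}), and is included for completeness.

\begin{lemma}[Perturbation lemma]\label{pert}
Solutions of (\ref{nlw}) are unique. Moreover, for every $K$ there is $L = L(K)$ such that the following holds. Let $u$ be a global solution with $\| u \|_{L^{4}(\R)} \leq K$, and let $\Phi \in \cH$ satisfy $d := \| \Phi - \vec{u}(0) \|_{\cH} \leq 1/L$. Then there is a global solution $v$ with $\vec{v}(0) = \Phi$, and $\| v - u \|_{X(\R)} \leq L d$.
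\end{lemma}
\emph{Proof:} Define $\eta > 0$ by $24 C_{0} \eta^{2} = 1$. If $a$ and $b$ have norm at most $2 \eta$ in $L^{4}(I)$, then H\"older's inequality gives
\begin{equation}\label{half}
C_{0} \| a^{3} - b^{3} \|_{L^{4/3}(I)} \leq \tfrac{1}{2} \| a - b \|_{L^{4}(I)}.
\end{equation}
If two solutions have the same data at some time, then (\ref{str}) and (\ref{half}) show that they agree on a short interval around that time. The set of times at which their data agree is thus open and closed, which proves uniqueness.

Let $m$ be the integer part of $1 + (K/\eta)^{4}$. Cut $[0, \infty)$ into at most $m$ consecutive intervals $I$ with $\| u \|_{L^{4}(I)} \leq \eta$. Suppose $v$ has been constructed up to the left endpoint $t_{0}$ of one of them, and that $\delta = \| \vec{v}(t_{0}) - \vec{u}(t_{0}) \|_{\cH}$ satisfies $2 C_{0} \delta \leq \eta$. Consider the map $h \mapsto w$, where
\[
w_{tt} - \Delta w = u^{3} - (u + h)^{3}, \qquad \vec{w}(t_{0}) = \vec{v}(t_{0}) - \vec{u}(t_{0}).
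\]
By (\ref{str}) and (\ref{half}), this map is a contraction of the ball $\| h \|_{L^{4}(I)} \leq 2 C_{0} \delta$, and its fixed point satisfies $\| h \|_{X(I)} \leq 2 C_{0} \delta$. So $v = u + h$ continues the solution across $I$.

If $(2 C_{0})^{m} d \leq \eta$, this step applies to each interval in turn, and $\| v - u \|_{X([0, \infty))} \leq m (2 C_{0})^{m} d$. Negative times are treated in the same way, and we may take $L = 2 m (2 C_{0})^{m} / \eta$. $\Box$

\section{Weighted energy}
We use the following classical result to justify the computation below.

\begin{theorem}[J\"orgens]\label{jor}
If $u_{0}, u_{1} \in C_{0}^{\infty}(\R^{3})$ are supported in $|x| \leq R$, then (\ref{nlw}) has a unique classical solution $u \in C^{2}(\R \times \R^{3})$, and it is supported in $|x| \leq R + |t|$.
\end{theorem}
\emph{Proof:} See \cite{J}. $\Box$

\medskip
Such a function is also a solution in the sense of the introduction. By uniqueness, it is radial when the data are radial.

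\begin{theorem}\label{apriori}
If $u_{0}, u_{1} \in C_{0}^{\infty}(\R^{3})$ are radial, then the solution in theorem \ref{jor} satisfies $\| u \|_{L^{4}(\R)} \lesssim \| (u_{0}, u_{1}) \|_{W}$.
\end{theorem}
\emph{Proof:} Put $A = \| (u_{0}, u_{1}) \|_{W}$ and
\[
z = (\partial_{t} + \partial_{r})(r u) = u + r (u_{r} + u_{t}).
\]
Since $r \Delta u = (ru)_{rr}$, the equation reads $(\partial_{t} - \partial_{r}) z = -r u^{3}$. Using this, and writing $r^{3} u^{4} = (ru)^{4}/r$, we find
\begin{align*}
(\partial_{t} - \partial_{r}) (2 r z^{2}) &= -4 r^{2} u^{3} z - 2 z^{2}, \\
(\partial_{t} + \partial_{r}) (r^{3} u^{4}) &= \phantom{-} 4 r^{2} u^{3} z - r^{2} u^{4}.
\end{align*}
Add the two lines and integrate in $r$. There are no boundary terms, because $r z^{2}$ and $r^{3} u^{4}$ vanish at $r = 0$ and for large $r$. Thus
\begin{equation}\label{mono}
\frac{d}{dt} \int_{0}^{\infty} \left( 2 r z^{2} + r^{3} u^{4} \right) dr = -\int_{0}^{\infty} \left( 2 z^{2} + r^{2} u^{4} \right) dr.
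\end{equation}
The integral on the left is nonnegative, and by lemma \ref{radial} it is at most $3 A^{2} + A^{4}$ at $t = 0$. Integrating (\ref{mono}) in time gives
\[
\int_{0}^{\infty} \int_{0}^{\infty} u^{4} \, r^{2} \, dr \, dt \leq 3 A^{2} + A^{4}.
\]
The same bound holds for $u(-t)$, whose data $(u_{0}, -u_{1})$ have the same norm. Hence
\begin{equation}\label{poly}
\| u \|_{L^{4}(\R)}^{4} \leq 8 \pi (3 A^{2} + A^{4}).
\end{equation}
This proves the theorem when $A \geq 1$. When $A \leq 1$, (\ref{str}), (\ref{embed}) and (\ref{poly}) give $\| u \|_{L^{4}(\R)} \lesssim A + \| u \|_{L^{4}(\R)}^{3} \lesssim A + A^{3/2} \lesssim A$. $\Box$

\section{Proof of global well-posedness and scattering}
\emph{Proof of theorem \ref{main}:} Let $\Phi = (u_{0}, u_{1})$, and choose radial $C_{0}^{\infty}$ pairs $\Phi_{n}$ with $\| \Phi_{n} - \Phi \|_{B} \rightarrow 0$. By (\ref{embed}), $\Phi_{n} \rightarrow \Phi$ in $\cH$. By theorem \ref{apriori} and (\ref{embed}), the corresponding global solutions $u^{n}$ satisfy
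\begin{equation}\label{un}
\| u^{n} \|_{L^{4}(\R)} \leq C \| \Phi_{n} \|_{B} \leq K
\end{equation}
for some $K$ independent of $n$.

For large $n$ we have $\| \Phi - \Phi_{n} \|_{\cH} \leq 1/L(K)$. Lemma \ref{pert} then provides a unique global solution $u$ with data $\Phi$, and shows that
\[
\| u - u^{n} \|_{X(\R)} \leq L(K) \| \Phi - \Phi_{n} \|_{\cH} \rightarrow 0.
\]
Letting $n \rightarrow \infty$ in (\ref{un}) proves (\ref{bound}). Applying lemma \ref{pert} to $u$ itself gives continuous dependence on the data in $\cH$, uniformly for all time.

Finally, since $S(t)$ is unitary, (\ref{str}) shows that for $t_{1} < t_{2}$,
\[
\| S(-t_{2}) \vec{u}(t_{2}) - S(-t_{1}) \vec{u}(t_{1}) \|_{\cH} = \Big\| \int_{t_{1}}^{t_{2}} S(t_{2} - \tau)(0, u(\tau)^{3}) \, d\tau \Big\|_{\cH} \leq C_{0} \| u \|_{L^{4}([t_{1}, t_{2}])}^{3}.
\]
By (\ref{bound}) the right side tends to zero as $t_{1}, t_{2} \rightarrow +\infty$ or $t_{1}, t_{2} \rightarrow -\infty$. So $S(-t) \vec{u}(t)$ has limits $\Phi^{\pm}$ in $\cH$, and $u$ scatters. $\Box$

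\medskip
\noindent \textbf{Remark:} The bound (\ref{bound}) is optimal up to the constant, for data of every size. Take data $(\lambda f, 0)$ with $\lambda > 0$, where $f \in C_{0}^{\infty}$ is radial and equals one on $|x| \leq 2$. By finite propagation speed, $u = \lambda y(\lambda t)$ for $0 \leq t \leq 1$ and $|x| \leq 1$, where $y'' = -y^{3}$, $y(0) = 1$, $y'(0) = 0$. Since $y$ is periodic and $y(0) \neq 0$,
\[
\| u \|_{L^{4}(\R)}^{4} \geq \frac{4 \pi}{3} \lambda^{4} \int_{0}^{1} y(\lambda t)^{4} \, dt \gtrsim \lambda^{4}.
\]

\noindent \textbf{Remark:} The Besov norm was used only through (\ref{embed}) and density. The theorem therefore holds on the closure of the radial $C_{0}^{\infty}$ pairs in the weaker norm $\| \nabla^{2} u_{0} \|_{L^{1}} + \| \nabla u_{1} \|_{L^{1}}$, with that norm on the right side of (\ref{bound}). By (\ref{first}) and lemma \ref{radial}, all such data satisfy Shen's condition (\ref{shen}).

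\end{document}
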